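# A short proof that Paley–Weiss sets for finite Blaschke products have dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a finite Blaschke product that fixes $0$ and is not a rotation, and let $a_n\to0$ with $\sum|a_n|=\infty$. Kakaroumpas and Soler i Gibert proved that the series of iterates $\sum a_nf^n$ converges to each complex number on a subset of the circle of Hausdorff dimension $1$. We give a short, self-contained proof based on a finite Riesz product. The method also yields their two other theorems and answers a question of theirs about square-summable coefficients.

## 1. Introduction

Throughout, $f$ is a finite Blaschke product with $f(0)=0$ which is not a rotation, and $f^n$ is its $n$-th iterate. We write $m$ for normalised length on the unit circle $\mathbb T$. All integrals are with respect to $m$. For a complex sequence $(a_n)$, put

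$$F_n=\sum_{j=1}^n a_jf^j,\qquad A(w)=\{\xi\in\mathbb T: F_n(\xi)\to w\}.$$

**Theorem 1** (Kakaroumpas and Soler i Gibert [KS, Theorem 1]). *If $a_n\to0$ and $\sum|a_n|=\infty$, then $A(w)$ has Hausdorff dimension $1$ for every $w\in\mathbb C$.*

**Previous work.** For lacunary power series, Paley stated and Weiss [W] proved that the corresponding sets are nonempty. Donaire and Nicolau [DN] proved that $A(w)\neq\emptyset$.

The only proof of Theorem 1 that I know of is the one in [KS]. It starts from a harmonic measure estimate of Nicolau [N, Lemma 3.3], which bounds a block of the series from below by the $\ell^2$ norm of its coefficients. To iterate this estimate, the proof compares the dynamics in the disc with those on the circle, and leaves gaps between the blocks. The gaps are placed by Weiss's method of long and short blocks. A second induction, with two cases, then groups the blocks according to the current error.

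**What is new.** We construct a Riesz product $\rho$ whose moments $\int f^j\rho$ are arbitrary prescribed small numbers (Lemma 4). Each factor is found by solving one linear equation in the plane. This gives at once a lower bound by the $\ell^1$ norm, for blocks of any length, on a set carrying a well-spread measure.

The series can then be cut into consecutive blocks fixed in advance, with no gaps, and a single Cantor construction proves the theorem. The proof occupies Section 2. It uses no harmonic measure, no hyperbolic geometry, no long and short blocks, and no result from [KS], [DN] or [N].

Sections 3 and 4, which are not needed for Theorem 1, prove two complements. A *measure function* is a strictly increasing, right-continuous function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. The associated Hausdorff measure is denoted by $\mathcal H^\varphi$. Put $\lambda=\min_{\mathbb T}|f'|$.

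**Theorem 2.** *Let $a_n\to0$ and $\sum|a_n|=\infty$. Suppose that there are integers $0=M_0<M_1<\cdots$ and a constant $H\geq1$ with*

$$\sum_{M_{i-1}<n\le M_i}|a_n|\le H\max_{M_{i-1}<n\le M_i}|a_n|\qquad(i\ge1).$$

*Let $\varphi$ be a measure function such that $\psi(t)=\varphi(t)/t$ is nonincreasing, and $\psi(\lambda^{-M_i})\ge e^{\gamma i}$ for some $\gamma>0$ and all large $i$. Then $\mathcal H^\varphi(A(w))>0$ for every $w$.*

This contains [KS, Theorem 2], as we check in Section 3.

**Theorem 3.** *Let $\varphi$ be a measure function with $\varphi(t)=o(t^s)$ as $t\to0$ for every $s<1$. For every $f$ as above there are $a_n>0$, with $\sum a_n=\infty$ and $\sum a_n^p<\infty$ for all $p>1$, such that $\mathcal H^\varphi(A(w))=0$ for every $w$.*

The examples in [KS, Theorem 3] have $f(z)=z^\nu$ and $\sum|a_n|^2=\infty$. Section 5 of [KS] asks whether square-summable examples exist. Theorem 3 shows that they do.

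**Borrowed ideas.** Steering the partial sums towards $w$, block by block, is the idea of Paley and Weiss. Riesz products are the classical tool for Sidon's theorem on lacunary series [Z], and their dimension was studied by Peyrière [P]. The function $h$ below and the identities (4) appear, in the language of reverse martingales, in the work of Chen, Fu, Lin and Qiu on the central limit theorem [CFLQ, Lemma 3]. Section 2.1 is standard for expanding maps. We prove what we need from all of these.

## 2. Proof of Theorem 1

### 2.1. Cylinders

Let $z_1=0,z_2,\dots,z_D$ be the zeros of $f$, so $D\ge2$. For $\xi\in\mathbb T$,

$$\frac{\xi f'(\xi)}{f(\xi)}=\sum_{i=1}^D\frac{1-|z_i|^2}{|\xi-z_i|^2}>1.$$

Hence $f$ is an orientation-preserving covering of $\mathbb T$, and $\lambda>1$. The nonconstant Blaschke product $f(z)/z$ takes the value $1$ on $\mathbb T$, so $f$ has a fixed point there. The preimages of this point under $f^n$ cut $\mathbb T$ into half-open arcs, which we call *$n$-cylinders*. These partitions are nested, and the only $0$-cylinder is $\mathbb T$.

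For $0\le j\le n$, the map $f^j$ sends an $n$-cylinder $I$ bijectively onto an $(n-j)$-cylinder. Therefore

$$m(I)\le\lambda^{-n},\qquad |f^j(\xi)-f^j(\xi')|\le2\pi\lambda^{j-n}\quad(\xi,\xi'\in\overline I).\tag{1}$$

The function $\log|f'|$ is Lipschitz on $\mathbb T$. By (1), the oscillation of $\log|(f^n)'|=\sum_{j<n}\log|f'\circ f^j|$ on $I$ is thus at most a constant $\log C$ depending only on $f$. The mean of $|(f^n)'|$ on $I$ is $1/m(I)$. Changing variables, we get for every Borel function $g\ge0$

$$C^{-1}m(I)\int g\ \le\ \int_I g\circ f^n\ \le\ C\,m(I)\int g.\tag{2}$$

### 2.2. A Riesz product

Write $f(z)=\alpha z+\beta z^2+\cdots$, so that $|\alpha|<1$ and $|\beta|\le1$. For continuous $g$ on $\mathbb T$,

$$\int g\circ f=\int g,\qquad \int z\,(g\circ f)=\bar\alpha\int zg,\qquad \int z^2(g\circ f)=\int(\bar\beta z+\bar\alpha^2z^2)g.\tag{3}$$

Indeed, it suffices to take $g=z^k$ with $k\in\mathbb Z$. For $k\ge0$, use the mean value property. For $k<0$, the three left sides are the conjugates of the first three Taylor coefficients of the power $(f(z))^{|k|}$.

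Put $h(z)=z-\bar\alpha f(z)$ and $\sigma=1-|\alpha|^2$. On $\mathbb T$ we have $|h|\le2$, $z\bar h=1-\alpha z\bar f$ and $zh=z^2-\bar\alpha zf$. So (3) gives

$$\int h\,(g\circ f)=\int\bar h\,(g\circ f)=0,\qquad \int z\bar h\,(g\circ f)=\sigma\int g,\qquad \int zh\,(g\circ f)=\bar\beta\int zg.\tag{4}$$

Fix $0<\varepsilon<1$ and put $\delta=\varepsilon\sigma/16$.

**Lemma 4.** *Given complex numbers $p_1,\dots,p_N$ of modulus at most $\delta$, there is a probability density $\rho$ on $\mathbb T$ such that, for $1\le j\le N$ and every $j$-cylinder $J$,*

$$\int f^j\rho=p_j,\qquad \int_J\rho\le Ce^{\varepsilon j}m(J).$$

*Proof.* Put $p_0=p_{N+1}=0$ and $\rho_{N+1}=1$. For $j=N,\dots,0$ we construct probability densities $\rho_j$ with $\int z\rho_j=p_j$, of the form

$$\rho_j=(1+t_j\bar h+\bar t_jh)\,(\rho_{j+1}\circ f),\qquad t_j\in\mathbb C.$$

For any $t_j$, identities (3) and (4) give

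$$\int(g\circ f)\rho_j=\int g\rho_{j+1},\qquad \int z\rho_j=\bar\alpha p_{j+1}+\sigma t_j+\bar\beta p_{j+1}\bar t_j.\tag{5}$$

The real-linear map $L(t)=\sigma t+\bar\beta p_{j+1}\bar t$ satisfies $|L(t)|\ge\sigma|t|/2$, so it is invertible. Take $t_j=L^{-1}(p_j-\bar\alpha p_{j+1})$. Then $\int z\rho_j=p_j$ and $|t_j|\le4\delta/\sigma=\varepsilon/4$. The factor $1+t_j\bar h+\bar t_jh$ therefore lies in $[1-\varepsilon,1+\varepsilon]$. So $\rho_j>0$, and $\int\rho_j=1$ by (5). This completes the induction.

Let $\rho=\rho_0$. Iterating the first identity in (5) gives $\int f^j\rho=\int z\rho_j=p_j$. Also $\rho\le e^{\varepsilon j}\rho_j\circ f^j$, so (2) gives the bound on $\int_J\rho$. ∎

**Corollary 5.** *Let $b_1,\dots,b_N\in\mathbb C$, with $\ell=\sum|b_j|>0$. The set*

$$G=\Big\{\xi\in\mathbb T:\ \operatorname{Re}\sum_{j=1}^Nb_jf^j(\xi)\ge\delta\ell/2\Big\}$$

*carries a probability measure $\nu$ with $\nu(J)\le(2C/\delta)e^{\varepsilon j}m(J)$ for all $j$-cylinders $J$, $1\le j\le N$.*

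*Proof.* Apply Lemma 4 with $p_j$ chosen so that $b_jp_j=\delta|b_j|$. Since $X=\operatorname{Re}\sum b_jf^j\le\ell$,

$$\delta\ell=\int X\rho\le\ell\int_G\rho+\delta\ell/2.$$

Thus $\int_G\rho\ge\delta/2$. Let $\nu$ be the normalised restriction of $\rho\,dm$ to $G$. ∎

### 2.3. A measure on $A(w)$

**Step 1: blocks.** Put

$$\eta_n=\sup_{N\ge n}\ 2\pi\sum_{j=1}^N|a_j|\lambda^{j-N}.$$

Then $\eta_n>0$, and $\eta_n\to0$ because $a_n\to0$. For every $N\ge n$, the number $\eta_n$ bounds $|a_N|$. By (1), it also bounds the oscillation of $F_N$ on the closure of any $N$-cylinder.

Let $n_0=0$, and let $n_{k+1}$ be the least integer such that

$$\ell_k:=\sum_{n_k<n\le n_{k+1}}|a_n|\ \ge\ \sqrt{\eta_{n_k}}.$$

Then $\ell_k\le\sqrt{\eta_{n_k}}+\eta_{n_k}$ and $n_{k+1}-n_k\ge1/\sqrt{\eta_{n_k}}$. Consequently

$$\ell_k\to0,\qquad \sum_k\ell_k=\infty,\qquad \eta_{n_k}\le\ell_k^2,\qquad k/n_k\to0.\tag{6}$$

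**Step 2: the measure.** In each $n_k$-cylinder $I$ pick a point $c_I$, and let $x_I=w-F_{n_k}(c_I)$ be the error there. Choose $u_I\in\mathbb T$ with $u_Ix_I=|x_I|$. Let $\nu_I$ be the measure given by Corollary 5 for the coefficients

$$b_j=u_Ia_{n_k+j},\qquad 1\le j\le n_{k+1}-n_k.$$

Define weights on cylinders recursively by $P(\mathbb T)=1$ and

$$P(J)=P(I)\,\nu_I\big(f^{n_k}(J)\big),\tag{7}$$

where $J$ is an $n$-cylinder with $n_k<n\le n_{k+1}$, and $I$ is the $n_k$-cylinder containing it.

The weight of each cylinder is the sum of the weights of its children. So there is a random nested sequence $J_0\supset J_1\supset\cdots$ in which $J_n$ equals a given $n$-cylinder $J$ with probability $P(J)$. Let $\xi$ be the common point of the closures $\overline{J_n}$, and let $\mu$ be the distribution of $\xi$.

**Step 3: almost surely, $\xi\in A(w)$.** Almost surely every $J_n$ has positive weight. Fix such a sequence. Write $I_k=J_{n_k}$, $x_k=x_{I_k}$, $u_k=u_{I_k}$ and $y_k=x_k-x_{k+1}$.

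Since $P(I_{k+1})>0$, formula (7) and Corollary 5 give a point $\zeta\in I_{k+1}$ at which the block sum $S=F_{n_{k+1}}(\zeta)-F_{n_k}(\zeta)$ satisfies $\operatorname{Re}(u_kS)\ge\delta\ell_k/2$. Clearly $|S|\le\ell_k$, and the oscillation bound gives $|y_k-S|\le2\eta_{n_k}\le2\ell_k^2$. For large $k$ we thus have $|y_k|\le2\ell_k$ and $\operatorname{Re}(u_ky_k)\ge\delta\ell_k/4$. Hence

$$|x_{k+1}|^2=\big||x_k|-u_ky_k\big|^2\le|x_k|^2-\tfrac12\delta\ell_k|x_k|+4\ell_k^2.$$

Fix $r>0$. Since $\ell_k\to0$, for all large $k$:

- if $|x_k|\ge r$, then $|x_{k+1}|^2\le|x_k|^2-\delta r\ell_k/4$;
- if $|x_k|<r$, then $|x_{k+1}|<2r$.

Since $\sum\ell_k=\infty$, the second case occurs for some such $k$. From then on $|x_k|<2r$. Thus $x_k\to0$. Finally, for $n_k\le n\le n_{k+1}$,

$$|w-F_n(\xi)|\le|x_k|+\eta_{n_k}+\ell_k\longrightarrow0.$$

**Step 4: dimension.** Let $J\subset I$ be as in (7). Applying (2) to the indicator function of $f^{n_k}(J)$ gives $m(f^{n_k}(J))\le C\,m(J)/m(I)$. So by Corollary 5, with $B=2C^2/\delta$,

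$$\frac{P(J)}{m(J)}\le Be^{\varepsilon(n-n_k)}\frac{P(I)}{m(I)}.$$

Iterating, and using $k/n_k\to0$, we obtain a constant $B'$ such that

$$P(J)\le B^{k+1}e^{\varepsilon n}m(J)\le B'e^{2\varepsilon n}m(J).\tag{8}$$

Given an arc $K$, choose $n\geq 1$ with $\lambda^{-n}<m(K)\le\lambda^{1-n}$. By (1), the $n$-cylinders whose closures meet $K$ have total length at most $3m(K)$. Hence

$$\mu(K)\le3B'e^{2\varepsilon n}m(K)\le B''m(K)^{s},\qquad s=1-\frac{2\varepsilon}{\log\lambda},$$

where $B''=3B'e^{2\varepsilon}$. If arcs $K_i$ cover $A(w)$, Step 3 gives $1\le\sum\mu(K_i)\le B''\sum m(K_i)^s$. So $\dim A(w)\ge s$. Letting $\varepsilon\to0$ proves Theorem 1. ∎

## 3. General measure functions

*Proof of Theorem 2.* In each interval $(M_{i-1},M_i]$, mark one index at which $|a_n|$ is largest. Take $\varepsilon<\min(1,\gamma/3)$, and repeat Section 2.3 with two changes.

First, in Step 1 let $n_{k+1}$ be the least of the numbers $M_i$ for which $\ell_k\ge\sqrt{\eta_{n_k}}$. Each interval in the $k$-th block contributes at most $H\eta_{n_k}$ to $\ell_k$. So (6) still holds, and the number of intervals in the $k$-th block tends to infinity.

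Second, in the proof of Corollary 5 take $p_j=0$ whenever $n_k+j$ is unmarked. Then $\int X\rho\ge\delta\ell/H$, so the corollary holds with $\delta/H$ in place of $\delta$. Moreover, in Lemma 4 we have $t_j=0$ whenever $p_j=p_{j+1}=0$. The factor $e^{\varepsilon j}$ in both statements can therefore be replaced by $e^{2\varepsilon q}$, where $q$ is the number of marked indices in $(n_k,n_k+j]$.

Steps 2 and 3 are unchanged, apart from the value of $\delta$. If $M_{i-1}<n\le M_i$ and $n_k<n\le n_{k+1}$, then $k=o(i)$, and (8) becomes

$$P(J)\le(HB)^{k+1}e^{2\varepsilon i}m(J)\le B'e^{\gamma i}m(J).$$

Let $K$ be a short arc, and choose $n$ as in Step 4. Then $m(K)\le\lambda^{-M_{i-1}}$, so $\psi(m(K))\ge e^{\gamma(i-1)}$. Hence

$$\mu(K)\le3B'e^{\gamma i}m(K)\le3B'e^\gamma\varphi(m(K)),$$

and $\mathcal H^\varphi(A(w))>0$. ∎

**Deduction of [KS, Theorem 2].** In that theorem the positive integers are cut into consecutive intervals, which we call $(M_{i-1},M_i]$. The $i$-th consists of a long block of $G_i$ indices, followed by a fixed number $T$ of further indices. On each long block it is assumed that $\|a\|_2\ge\theta\|a\|_1$, for a fixed $\theta>0$. Since $\|a\|_2^2\le\|a\|_1\|a\|_\infty$, our first hypothesis holds with $H=\theta^{-2}+T$.

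The lengths $G_i$ are defined there for nonincreasing $\psi$. They satisfy $\lambda^{-G_i}\le r_{i+1}/(4r_i)$, where $r_i$ is the generalised inverse of $\psi$ at $c^{-i}$ and $0<c<1$ is a constant. Thus $\lambda^{-M_i}\le4^{-i}r_{i+1}/r_1<r_{i+1}$ for large $i$. This gives $\psi(\lambda^{-M_i})\ge c^{-i}$, which is our second hypothesis.

## 4. Optimality

Let $\varphi$ be as in Theorem 3. Write $\Phi(E)$ for the infimum of $\sum\varphi(m(K_i))$ over all countable covers of $E$ by arcs $K_i$. Then $\Phi$ is countably subadditive, and $\Phi(E)=0$ implies $\mathcal H^\varphi(E)=0$.

**Lemma 6.** *Fix $n\ge0$ and $0<r\le1$, and put $S_N=\sum_{j=n+1}^{n+N}f^j$. Then $\Phi\{|S_N|>rN\}\to0$ as $N\to\infty$.*

*Proof.* Let $U$ be the union of the $(n+N)$-cylinders that meet $\{|S_N|>rN\}$. Put $\kappa=|1-\alpha|r/4$ and

$$Y=\sum_{j=n+1}^{n+N}h\circ f^j=(1-\bar\alpha)S_N+\bar\alpha(f^{n+1}-f^{n+N+1}).$$

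By (1), the oscillation of $S_N$ on each of these cylinders is bounded independently of $N$. So for large $N$ we have $|Y|\ge2\kappa N$ on $U$. Thus $U$ is covered by the four sets $\{\operatorname{Re}(uY)\ge\kappa N\}$ with $u^4=1$.

Fix such a $u$. Put $v_j=\frac\kappa8\operatorname{Re}(u\,h\circ f^j)$, so that $|v_j|\le\kappa/4<1/2$. The product $\prod_{j=n+1}^{n+N}(1+v_j)$ is positive. It has integral $1$, because (3) and (4) allow us to remove its factors one at a time, starting with the first. Since $1+v\ge e^{v-v^2}$ for $|v|\le1/2$, the product is at least $e^{\kappa^2N/16}$ wherever $\operatorname{Re}(uY)\ge\kappa N$. Markov's inequality now gives the usual exponential bound

$$m(U)\le4e^{-\kappa^2N/16}.$$

Let $\Lambda=\max_{\mathbb T}|f'|$, and choose $s<1$ with $(1-s)\log\Lambda<\kappa^2/16$. Every $(n+N)$-cylinder $J$ has $\Lambda^{-n-N}\le m(J)\le\lambda^{-n-N}$. For large $N$ it therefore satisfies

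$$\varphi(m(J))\le m(J)^s\le\Lambda^{(1-s)(n+N)}m(J).$$

Summing over $J\subset U$ shows that $\Phi(U)\to0$. ∎

*Proof of Theorem 3.* Suppose that $a_1,\dots,a_n>0$. The rational function $F_n$ vanishes at $0$ but not at a fixed point of $f$ on $\mathbb T$, so its level sets are finite. It follows that

$$\sup_{w\in\mathbb C}\Phi\{\xi\in\mathbb T:|F_n(\xi)-w|\le r\}\to0\qquad(r\to0).\tag{9}$$

Indeed, if (9) failed along some $r_i\to0$ and $w_i$, the $w_i$ would be bounded, and we could assume $w_i\to w$. The corresponding sets would eventually lie in any given neighbourhood of the finite set $\mathbb T\cap F_n^{-1}(w)$. Such neighbourhoods have arbitrarily small $\Phi$, a contradiction.

Start with $n_1=1$, $a_1=1$ and $r_0=1$. Given $a_1,\dots,a_{n_k}$, use (9) to choose $0<r_k\le r_{k-1}/2$ with

$$\Phi\{|F_{n_k}-w|\le2r_k\}\le2^{-k}\qquad\text{for all }w.$$

Then put $n_{k+1}=n_k+N_k$ and $a_n=1/N_k$ for $n_k<n\le n_{k+1}$. Here $N_k\ge2^k$ is chosen, by Lemma 6, so large that

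$$\Phi\{|F_{n_{k+1}}-F_{n_k}|>r_k\}\le2^{-k}.$$

We have $\sum a_n=\infty$, while $\sum a_n^p=1+\sum_k N_k^{1-p}<\infty$ for $p>1$. Since $\sum_{j\ge k}r_j\le2r_k$,

$$A(w)\subset\{|F_{n_k}-w|\le2r_k\}\ \cup\ \bigcup_{j\ge k}\{|F_{n_{j+1}}-F_{n_j}|>r_j\}.$$

Hence $\Phi(A(w))\le3\cdot2^{-k}$ for every $k$, and $\mathcal H^\varphi(A(w))=0$. ∎
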